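\documentclass[12pt,a4paper]{article}
\usepackage[left=2.8cm,right=2.8cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{thmtools,thm-restate}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{conj}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Pw}{\mathcal{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

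\title{Sharp asymptotics for the sum of a cross-Sperner system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Non-empty families $\F_1,\ldots,\F_k\subseteq\Pw([n])$ form a \emph{cross-Sperner} system if sets from different families are never comparable. In 2011, Gerbner, Lemons, Palmer, Patk\'os, and Sz\'ecsi asked for the largest possible value $\sigma(n,k)$ of $\sum_i|\F_i|$. We determine $2^n-\sigma(n,k)$ asymptotically for all $k\to\infty$ with $k=o\big(\binom{n}{\lfloor n/2\rfloor}\big)$. These are all the growing values of $k$ for which the system can fill almost the whole cube. Previously this quantity was known up to a constant factor, for $k\le n/2$. The main step is an asymptotically sharp form of the Harris--Kleitman inequality for the upset and the downset generated by an antichain.
\end{abstract}

\section{Introduction}

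Two sets are \emph{comparable} if one contains the other, and a family in which no two distinct members are comparable is an \emph{antichain}. By Sperner's theorem~\cite{Sperner}, an antichain in $\Pw([n])$ has at most $\binom{n}{\floor{n/2}}$ members. Replacing the members of an antichain by whole families leads to the following notion. A collection $(\F_1,\ldots,\F_k)$ of non-empty subfamilies of $\Pw([n])$ is \emph{cross-Sperner} if, whenever $i\ne j$, no set in $\F_i$ is comparable to a set in $\F_j$. The basic result is due to Seymour~\cite{Seymour}, who showed that every cross-Sperner pair satisfies
\begin{equation}\label{eq:seymour}
|\F|^{1/2}+|\G|^{1/2}\le 2^{n/2}.
\end{equation}

Gerbner, Lemons, Palmer, Patk\'os, and Sz\'ecsi~\cite{GLPPS} proposed maximising the product and the sum of the sizes of $k$ cross-Sperner families. This article is about the sum, so let
\[
\sigma(n,k):=\max\left\{\sum_{i=1}^k|\F_i| : (\F_1,\ldots,\F_k)\text{ is cross-Sperner in }\Pw([n])\right\}.
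\]
They found $\sigma(n,2)$ for large $n$. For general $k$ they suggested that all but one of the families should consist of a single set, and asked when this is so. Such a system comes from an antichain of size $k-1$ that is comparable to as few sets as possible.

The best general bounds are those of Behague, Kuperus, Morrison, and Wright~\cite{BKMW}, who proved that for $n\ge 2k$,
\begin{equation}\label{eq:BKMW}
2^n-\frac{3}{\sqrt2}\sqrt{2^nk}+2(k-1)\le\sigma(n,k)\le 2^n-2\sqrt{2^n(k-1)}+2(k-1).
\end{equation}
Their upper bound remains valid for $k$ up to about $2^{n/2}$. It comes from minimising the number of sets comparable to an \emph{arbitrary} family of given size, a problem solved exactly by Gowty, Horsley, and Mammoliti~\cite{GHM}. The minimisers there are far from being antichains, so this approach cannot detect any extra cost of being one. (See~\cite{BNST} for recent work on the sum when the families are also uncomplemented.)

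We determine this cost. All logarithms are natural unless a base is shown. For $0\le s\le1$ let
\[
J(s):=\frac{1+s}{2}\log(1+s)+\frac{1-s}{2}\log(1-s),
\]
so that $J(1)=\log 2$. For $\alpha,\beta\ge0$ with $0<\alpha+\beta\le1$, define
\[
\Lambda(\alpha,\beta):=\min\left\{\frac12\left(\frac1s+\frac1t\right): s,t\in(0,1],\ \frac{\alpha}{J(s)}+\frac{\beta}{J(t)}\ge1\right\}.
\]

\begin{restatable}{theorem}{mainsum}\label{thm:sum}
Let $k=k(n)\to\infty$ with $k=o\big(\binom{n}{\floor{n/2}}\big)$, and define $\gamma$ by $k=e^{-2\gamma n}\binom{n}{\floor{n/2}}$. Then
\[
\sigma(n,k)=2^n-(2+o(1))\sqrt{\Lambda(\gamma,\gamma)\,2^nk}.
\]
Moreover, this is attained by a system in which $k-1$ of the families consist of a single set.
\end{restatable}

Thus the suggestion in~\cite{GLPPS} is asymptotically correct. The upper restriction on $k$ is necessary for $\sigma(n,k)=(1-o(1))2^n$ (see Remark~\ref{rem:range}). At the two ends of the range the formula becomes explicit.

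\begin{cor}\label{cor:ends}
Let $k\to\infty$ and $\kappa:=k/\binom{n}{\floor{n/2}}\to0$.
\begin{enumerate}
\item[(i)] We have $\sigma(n,k)=2^n-(2+o(1))\sqrt{2^nk}$ if and only if $k=2^{o(n)}$.
\item[(ii)] If $k=2^{n-o(n)}$, then
\[
\sigma(n,k)=2^n\left(1-\frac{(2+o(1))\sqrt{\kappa}}{(2\pi\log(1/\kappa))^{1/4}}\right).
\]
\end{enumerate}
\end{cor}

In particular, the constant $2$ in \eqref{eq:BKMW} is the right one for subexponential $k\to\infty$, and it is wrong for every exponential rate of growth.

The upper bound in Theorem~\ref{thm:sum} rests on a correlation inequality. Write $\U_\F$ for the family of all supersets of members of $\F$, and $\D_\F$ for the family of all subsets of members of $\F$. The Harris--Kleitman inequality gives $|\U_\F||\D_\F|\ge2^n|\F|$. Our second theorem says how much can be gained when $\F$ is an antichain.

\begin{restatable}{theorem}{mainHK}\label{thm:HK}
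Let $\A\subseteq\Pw([n])$ be a non-empty antichain with $|\U_\A|=e^{-\alpha n}2^n$ and $|\D_\A|=e^{-\beta n}2^n$. Then, as $(\alpha+\beta)n\to\infty$,
\[
|\U_\A||\D_\A|\ge(1-o(1))\,\Lambda(\alpha,\beta)\,2^n|\A|.
\]
\end{restatable}

The construction for Theorem~\ref{thm:sum} shows that the factor $\Lambda$ is best possible when $\alpha\sim\beta$.

The idea of the proof is that the sections of an antichain along a chain are pairwise disjoint. We can therefore apply the Harris--Kleitman inequality to their union instead of to one section. To compare the sizes of these sections, we first make a small set of coordinates nearly independent by conditioning on some others. This device is known as pinning, or correlation rounding, and is due to Montanari~\cite{Montanari} and to Raghavendra and Tan~\cite{RT}.

Section~\ref{sec:prelim} contains some preliminary estimates for antichains, and Theorem~\ref{thm:HK} is proved in Section~\ref{sec:HK}. In Section~\ref{sec:sum} we give the construction and deduce Theorem~\ref{thm:sum} and Corollary~\ref{cor:ends}. Section~\ref{sec:conc} discusses the cases that remain open.

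\section{Upsets and Downsets of Antichains}\label{sec:prelim}

For a family $\F\subseteq\Pw(N)$, let $\mu(\F):=|\F|/2^{|N|}$. Given $S\subseteq N$ and $w\subseteq S$, the corresponding \emph{section} of $\F$ is
\[
\F(w):=\{Z\subseteq N\setminus S: w\cup Z\in\F\}\subseteq\Pw(N\setminus S).
\]
The set $S$ will always be clear. Sections of upsets, downsets and antichains are again upsets, downsets and antichains, and $\mu(\F)$ is the average of $\mu(\F(w))$ over $w\subseteq S$. The \emph{bias} of an element $i$ in a random set $B$ is $2\Pb(i\in B)-1$. The biases of a non-empty family are those of a uniformly random member.

\begin{lem}[Harris--Kleitman inequality~\cite{Harris,Kleitman}]\label{lem:HK}
Let $f$ be an increasing function and $g$ a decreasing function on $\Pw(N)$. Then $\Ex[fg]\le\Ex[f]\,\Ex[g]$ under the uniform measure. In particular, $\mu(\U\cap\D)\le\mu(\U)\mu(\D)$ for every upset $\U$ and downset $\D$.
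\end{lem}

The expansion $J(s)=\sum_{j\ge1}s^{2j}/(2j(2j-1))$ shows that $J$ is increasing and that
\begin{equation}\label{eq:J}
s^2/2\le J(s)\le s^2\qquad\text{and}\qquad J(\rho s)\le\rho^2J(s)\quad\text{for }0\le\rho\le1.
\end{equation}
It follows that $J(s')\sim J(s)$ implies $s'\sim s$. We need two further consequences.

\begin{lem}\label{lem:Lambda}
Let $\alpha,\beta\ge0$ with $0<\alpha+\beta\le1$.
\begin{enumerate}
\item[(i)] We have $\frac13(\alpha+\beta)^{-1/2}\le\Lambda(\alpha,\beta)\le(\alpha+\beta)^{-1/2}$.
\item[(ii)] If $s,t,\rho\in(0,1]$ and $\frac{\alpha}{J(s)}+\frac{\beta}{J(t)}\ge\rho^2$, then $\frac12\left(\frac1s+\frac1t\right)\ge\rho\Lambda(\alpha,\beta)$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:J}, the pair $s=t=\sqrt{\alpha+\beta}$ is admissible in the definition of $\Lambda$, and every admissible pair has $\min(s,t)\le\sqrt{2(\alpha+\beta)}$. This gives (i). For (ii), the pair $(\rho s,\rho t)$ is admissible.
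\end{proof}

Let $\phi(x):=x\sqrt{\log(2/x)}$, with $\phi(0)=0$. This function is increasing and concave on $[0,1]$. The next lemma is a version of the standard bound on the edge boundary of a downset.

\begin{lem}\label{lem:edges}
If a downset $\D\subseteq\Pw([r])$ contains an antichain $\B$, then $\mu(\B)\le\sqrt{8/r}\;\phi(\mu(\D))$.
\end{lem}

\begin{proof}
As $\phi$ is increasing, we may assume that $\D=\D_\B\ne\emptyset$. Exactly $\sum_{Y\in\E}(r-2|Y|)$ edges of the hypercube leave any downset $\E$. Both $\D$ and $\D\setminus\B$ are downsets. For $B\in\B$, the $r-|B|$ edges going up from $B$ leave $\D$, and the $|B|$ edges going up to $B$ leave $\D\setminus\B$. Hence
\[
r|\B|\le2\sum_{Y\in\D}\big|r-2|Y|\big|=2M|\D|,
\]
where $M$ is the mean of $\big|r-2|Y|\big|$ over $\D$. For every $x>0$, Jensen's inequality gives $\mu(\D)e^{xM}\le2(\cosh x)^r\le2e^{x^2r/2}$. Taking $x=M/r$ yields $M^2\le2r\log(2/\mu(\D))$, and the result follows.
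\end{proof}

We now show that positive biases force the downset of an antichain to be large. By taking complements, negative biases have the same effect on the upset.

\begin{lem}\label{lem:bias}
Let $\B\subseteq\Pw(N)$ be a non-empty antichain with biases $b_i$, and let $1\le r\le|N|$. Then
\[
\left(1-\frac{r}{|N|}\right)\sum_{i:\,b_i>0}J(b_i)\le\log\frac{\sqrt8\,\phi(\mu(\D_\B))}{\sqrt r\,\mu(\B)}.
\]
\end{lem}

\begin{proof}
Put $b_i^+:=\max(b_i,0)$, and obtain $S$ from $N$ by deleting $r$ elements with the smallest biases. Then $\sum_{i\in S}J(b_i^+)$ is at least the left-hand side. Let $\nu^+$ be the product measure on $\Pw(S)$ with biases $b_i^+$, and let $B$ be uniform in $\B$. By Jensen's inequality,
\[
\sum_{w\subseteq S}\nu^+(w)\mu(\B(w))=\mu(\B)\,\Ex\big[2^{|S|}\nu^+(B\cap S)\big]\ge\mu(\B)\exp\Big(\sum_{i\in S}J(b_i^+)\Big).
\]
The function $w\mapsto\mu(\D_\B(w))$ is decreasing and all biases of $\nu^+$ are non-negative, so its mean under $\nu^+$ is at most $\mu(\D_\B)$. Applying Lemma~\ref{lem:edges} to each section, and then the concavity of $\phi$, shows that the sum on the left is at most $\sqrt{8/r}\,\phi(\mu(\D_\B))$.
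\end{proof}

\section{Bounding $|\U_\A||\D_\A|$}\label{sec:HK}

This section is devoted to Theorem~\ref{thm:HK}. Throughout it we use the parameters
\begin{equation}\label{eq:param}
1\le\delta\le n,\qquad\ell:=\sqrt{n/\delta},\qquad\omega:=\floor{\delta^{1/30}},\qquad\tau:=\ceil{\omega^8\ell^2}.
\end{equation}
Asymptotic notation refers to $\delta\to\infty$ and is uniform in everything else, including $n$. The exponents are chosen only for convenience.

\subsection{Gaining along a Chain}

If $\nu$ is a probability measure on $\Pw(T)$, we write $\nu^*$ for the product measure with the same biases. The following lemma is the heart of the argument. Its proof uses a coupling, somewhat in the spirit of the transport proof of the four functions theorem in~\cite{GRST}.

\begin{lem}\label{lem:chain}
Let $\B\subseteq\Pw(N)$ be a non-empty antichain with biases $b_i$, and let $T\subseteq N$ have size $\tau$. Suppose that the law $\nu$ of the intersection of $T$ with a uniformly random member of $\B$ satisfies $\|\nu-\nu^*\|_1\le\omega^{-2}$. Let $s,t\in[\frac1{2\ell},1]$ be such that
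\begin{itemize}
\item either $s=1$, or $P^*:=\{i\in T:0\le b_i\le s\}$ has size at least $\tau/(2\omega)$; and
\item either $t=1$, or $Q^*:=\{i\in T:-t\le b_i<0\}$ has size at least $\tau/(2\omega)$.
\end{itemize}
Then, with $\lambda:=\frac12\left(\frac1s+\frac1t\right)$, we have $\mu(\U_\B)\mu(\D_\B)\ge(\lambda-o(\ell))\,\mu(\B)$.
\end{lem}

\begin{proof}
Write $\U=\U_\B$ and $\D=\D_\B$. Suppose that $Y\subseteq X\subseteq T$ and that $\C$ is a chain of sets lying between $Y$ and $X$. For $F\in\C$, the section $\B(F)$ is contained in $\U(X)\cap\D(Y)$ and has measure $2^\tau\nu(F)\mu(\B)$. These sections are pairwise disjoint, as $\B$ is an antichain. So Lemma~\ref{lem:HK} gives
\begin{equation}\label{eq:key}
\mu(\U(X))\,\mu(\D(Y))\ge2^\tau\nu(\C)\,\mu(\B).
\end{equation}
We apply this with a random choice of $X$, $Y$ and $\C$.

\medskip\noindent\emph{Choosing $X$ and $Y$.}
Set $\eps:=1/(\omega^5\ell)$, $P:=\{i\in T:b_i\ge0\}$ and $Q:=T\setminus P$. Let $B$ have law $\nu^*$. Independently of $B$, and independently for different $i$, choose $Z\subseteq Z'\subseteq T$ with
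\[
\Pb(i\in Z)=\eps\qquad\text{and}\qquad\Pb(i\in Z')=\frac{|b_i|+\eps}{1+|b_i|}\ge\eps.
\]
Define $X:=B\cup(Z'\cap Q)$ and $Y:=B\setminus(Z'\cap P)$. Their laws $\nu_X$ and $\nu_Y$ are product measures. The set $X$ agrees with $B$ on $P$ and has bias $\eps$ on $Q$, while $Y$ agrees with $B$ on $Q$ and has bias $-\eps$ on $P$. Therefore
\begin{equation}\label{eq:density}
2^\tau\nu_X(X)\cdot2^\tau\nu_Y(Y)=2^\tau\nu^*(B)\cdot\Gamma,
\end{equation}
where $\Gamma$ is a product of $\tau$ independent factors, each equal to $1\pm\eps$ with probability $(1\pm\eps)/2$. We have $\Ex\Gamma=(1+\eps^2)^\tau$, $\Ex\Gamma^2=(1+3\eps^2)^\tau$ and $\tau\eps^2\le2\omega^{-2}$. Hence $\Gamma=1+o(1)$ with probability $1-o(1)$.

\medskip\noindent\emph{Choosing $\C$.}
Let $L:=\ceil{\omega\ell}$. Suppose that $t<1$, and put $h:=|Q^*|\ge\omega^7\ell^2/2$. Let $\Omega$ be the event that
\[
|B\cap Q^*|\le h/2+\omega\sqrt h\qquad\text{and}\qquad|(Z\cap Q^*)\setminus B|\ge L.
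\]
The first condition holds with probability $1-o(1)$ by Chebyshev's inequality, since the biases on $Q^*$ are negative. Given any $B$ satisfying it, $|(Z\cap Q^*)\setminus B|$ is binomial with mean at least $\eps h/3\ge\omega^2\ell/6$. Thus $\Pb(\Omega)=1-o(1)$.

On $\Omega$, order $(Z\cap Q^*)\setminus B$ uniformly at random. For $1\le j\le L$, obtain $B_j\subseteq X$ by adding the first $j$ of its elements to $B$. Adding $i\in Q^*$ to a set multiplies its $\nu^*$-measure by $\frac{1+b_i}{1-b_i}\ge\frac{1-t}{1+t}$. As $\frac{1-t}{1+t}\le e^{-2t}$ and $2tL\ge\omega$, we get
\begin{equation}\label{eq:geom}
\sum_{j=1}^L\frac{\nu^*(B_j)}{\nu^*(B)}\ge\sum_{j=1}^L\left(\frac{1-t}{1+t}\right)^j\ge(1-e^{-\omega})\frac{1-t}{2t}.
\end{equation}

Next we bound the effect of replacing $\nu^*$ by $\nu$. Fix $j$ and $F\subseteq T$, and put $z:=|F\cap Q^*|-j$. The event $\Omega\cap\{B_j=F\}$ requires $0\le z\le h/2+\omega\sqrt h$, and it leaves at most $\binom{z+j}{j}$ possibilities for $B$. Given any one of them, it has probability at most $1/\binom{h-z}{j}$ by symmetry. Since $L\le\omega\sqrt h$ and $L\omega/\sqrt h=o(1)$,
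\[
\binom{z+j}{j}\Big/\binom{h-z}{j}\le\left(\frac{h/2+2\omega\sqrt h}{h/2-2\omega\sqrt h}\right)^L\le2.
\]
Summing over $F$, we obtain
\begin{equation}\label{eq:error}
\Ex\left[\mathbf 1_\Omega\,\frac{|\nu(B_j)-\nu^*(B_j)|}{\nu^*(B)}\right]\le2\|\nu-\nu^*\|_1\le2\omega^{-2}.
\end{equation}
The same bound clearly holds with $B$ in place of $B_j$.

If $s<1$, we construct $B\supset B_{-1}\supset\cdots\supset B_{-L}\supseteq Y$ in the same way, by deleting elements of $Z\cap P^*\cap B$. The analogues of \eqref{eq:geom} and \eqref{eq:error} hold with $s$ in place of $t$. Let $\C$ consist of $B$ and all the sets $B_j$ that have been defined, so that $\C$ is a chain between $Y$ and $X$. Note that
\[
1+\frac{1-s}{2s}+\frac{1-t}{2t}=\lambda\le2\ell.
\]
The errors in \eqref{eq:error} have total expectation at most $2(2L+1)\omega^{-2}=o(\ell)$. So by \eqref{eq:geom} and Markov's inequality, with probability $1-o(1)$ we have
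\begin{equation}\label{eq:gain}
\nu(\C)\ge(\lambda-o(\ell))\,\nu^*(B).
\end{equation}

\medskip\noindent\emph{Averaging.}
Define
\[
f_1:=\frac{\mu(\U(X))}{2^\tau\nu_X(X)}\qquad\text{and}\qquad f_2:=\frac{\mu(\D(Y))}{2^\tau\nu_Y(Y)}.
\]
Then $\Ex f_1\le\mu(\U)$ and $\Ex f_2\le\mu(\D)$. By \eqref{eq:key}, \eqref{eq:density} and \eqref{eq:gain}, we have $f_1f_2\ge(\lambda-o(\ell))\mu(\B)$ with probability $1-o(1)$. The Cauchy--Schwarz inequality now gives
\[
\mu(\U)\mu(\D)\ge\left(\Ex\sqrt{f_1f_2}\right)^2\ge(\lambda-o(\ell))\,\mu(\B).\qedhere
\]
\end{proof}

\subsection{Finding Nearly Independent Coordinates}

We now use pinning to find a set $T$ as in Lemma~\ref{lem:chain}. Sperner's theorem enters in order to remove a term $\frac12\log n$ from the entropy estimate, which matters when $\delta$ grows slowly. We write $H$ for Shannon entropy; its standard properties and Pinsker's inequality can be found in~\cite{CT}.

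\begin{lem}\label{lem:pin}
Let $\A\subseteq\Pw([n])$ be an antichain with $\mu(\A)\ge e^{-\delta}/\sqrt n$, and let $A$ be uniform in $\A$. There is an integer $j=o(n)$ with the following property. Let $W$ and $T$ be uniformly random disjoint subsets of $[n]$ of sizes $j$ and $\tau$, independent of $A$. Put $w:=A\cap W$, and let $\nu$ be the conditional law of $A\cap T$ given $W$, $T$ and $w$. Then with probability $1-o(1)$,
\begin{enumerate}
\item[(a)] $\|\nu-\nu^*\|_1\le\omega^{-2}$;
\item[(b)] $\mu(\A(w))\ge\mu(\A)/\omega$;
\item[(c)] $\mu(\U_\A(w))\le K\mu(\U_\A)$ and $\mu(\D_\A(w))\le K\mu(\D_\A)$, where $K:=\exp(\omega^{22})$.
\end{enumerate}
\end{lem}

\begin{proof}
For $S\subseteq[n]$, let $\Delta(S):=|S|\log2-H(A\cap S)$. Put $r:=n-|S|$. By Sperner's theorem, each section of $\A$ over $S$ has at most $2^r/\sqrt r$ members, so $\log|\A|\le H(A\cap S)+\log(2^r/\sqrt r)$. For $|S|\le n/2$ this gives
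\[
\Delta(S)\le\log\frac{1}{\mu(\A)\sqrt r}\le2\delta.
\]

Take a uniformly random ordering of $[n]$, and let $W_i$ consist of its first $i$ elements. Put $g(i):=\Ex[\Delta(W_{i+1})-\Delta(W_i)]$. This is $\log2$ minus the average entropy of one random coordinate of $A$ given $i$ other random coordinates. Hence $g$ is non-negative and non-decreasing. As $\sum_{i<\floor{n/2}}g(i)\le2\delta$, we have $g(i)\le10\delta/n=10\ell^{-2}$ for all $i\le n/4$.

Now $\omega^{13}\tau\le2\omega^{21}n/\delta=o(n)$. By the pigeonhole principle, there is a multiple $j$ of $\tau$ with $0\le j<\omega^{13}\tau$ and
\[
g(j+\tau)-g(j)\le10\ell^{-2}\omega^{-13}.
\]
Let $W:=W_j$ and $T:=W_{j+\tau}\setminus W_j$. By the chain rule, the expected relative entropy of $\nu$ with respect to $\nu^*$ is
\[
\sum_{i=0}^{\tau-1}\big(g(j+i)-g(j)\big)\le20\omega^{-5}.
\]
The inequalities of Markov and Pinsker now give (a).

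Given $W$, each value $w$ has probability $2^{-j}\mu(\A(w))/\mu(\A)$. So (b) fails with probability at most $1/\omega$.

For (c), fix $W$. At most $2^j/K$ subsets $w$ of $W$ violate the first inequality. If they have total probability $p$, then $H(A\cap W)\le\log2+j\log2-p\log K$. That is, $p\le(\Delta(W)+\log2)/\omega^{22}$. Since $\Ex\Delta(W)\le10j\ell^{-2}\le20\omega^{21}$, the first inequality fails with probability $o(1)$. The second is identical.
\end{proof}

We can now prove Theorem~\ref{thm:HK}, whose statement we recall.

\mainHK*

\begin{proof}
Write $a:=\mu(\A)$, $u:=\mu(\U_\A)$, $d:=\mu(\D_\A)$ and $\Lambda:=\Lambda(\alpha,\beta)$. Let $\delta:=(\alpha+\beta)n=\log(1/(ud))$. Lemma~\ref{lem:HK} gives $ud\ge a\ge2^{-n}$, so $\delta\le n$, and we adopt the notation \eqref{eq:param}. By Lemma~\ref{lem:Lambda}(i), we have $\ell/3\le\Lambda\le\ell$. We may therefore assume that
\begin{equation}\label{eq:assume}
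ud\le\ell a.
\end{equation}
In particular $a\ge e^{-\delta}/\sqrt n$, so we may choose $W$, $T$ and $w$ as in Lemma~\ref{lem:pin}. Let $N:=[n]\setminus W$, let $\B:=\A(w)$, and let $b_i$ be the biases of $\B$. Put $q:=\ceil{n/\omega}=o(n)$.

Suppose that (b) and (c) hold. As $\D_\B\subseteq\D_\A(w)$ and $\phi$ is increasing and concave,
\[
\phi(\mu(\D_\B))\le K\phi(d)\le Kd\sqrt{2\delta}.
\]
Apply Lemma~\ref{lem:bias} with $r=q$. By (b) and \eqref{eq:assume}, its right-hand side is at most
\[
\log\frac{4K\omega d\sqrt\delta}{a\sqrt q}\le\log\frac{4K\omega^{3/2}}{u}=\alpha n+o(\delta).
\]
The same argument applies to the complements of the sets in $\A$. Thus
\begin{equation}\label{eq:budget}
\sum_{i:\,b_i>0}J(b_i)\le\alpha n+o(\delta)\qquad\text{and}\qquad\sum_{i:\,b_i<0}J(|b_i|)\le\beta n+o(\delta).
\end{equation}

We next define $s$ and $t$ as functions of $W$ and $w$. Let $P:=\{i\in N:b_i\ge0\}$. If $|P|<q$, set $s:=1$. Otherwise, let $s$ be the maximum of $\frac1{2\ell}$ and the $q$th smallest of the values $b_i$ with $i\in P$. Define $t$ in the same way from the values $|b_i|$ with $i\in Q:=N\setminus P$. We claim that
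\begin{equation}\label{eq:st}
\frac12\left(\frac1s+\frac1t\right)\ge(1-o(1))\Lambda.
\end{equation}
If $s$ or $t$ equals $\frac1{2\ell}$, then the left-hand side is at least $\ell\ge\Lambda$. Otherwise, all but at most $q$ elements of $P$ have $b_i\ge s$, and all but at most $q$ elements of $Q$ have $|b_i|\ge t$. Then \eqref{eq:budget} gives
\[
n=|W|+|P|+|Q|\le o(n)+\frac{\alpha n+o(\delta)}{J(s)}+\frac{\beta n+o(\delta)}{J(t)}.
\]
By \eqref{eq:J}, both $J(s)$ and $J(t)$ are at least $\delta/(8n)$. Hence $\frac{\alpha}{J(s)}+\frac{\beta}{J(t)}\ge1-o(1)$, and \eqref{eq:st} follows from Lemma~\ref{lem:Lambda}(ii).

Given $W$ and $w$, the set $T$ is a uniformly random $\tau$-subset of $N$. If $s<1$, then at least $q$ elements of $N$ satisfy $0\le b_i\le s$. The number of these in $T$ is hypergeometric with mean at least $\tau/\omega\to\infty$, so it is at least $\tau/(2\omega)$ with probability $1-o(1)$. The same holds for $t$. Together with (a), this shows that Lemma~\ref{lem:chain} applies to $\B$ with probability $1-o(1)$. As $\Lambda\ge\ell/3$, it follows from \eqref{eq:st} that, with probability $1-o(1)$,
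\begin{equation}\label{eq:local}
\mu(\U_\A(w))\,\mu(\D_\A(w))\ge(1-o(1))\Lambda\,\mu(\A(w)).
\end{equation}

Fix $W$ so that \eqref{eq:local} holds for $w=A\cap W$ with probability $1-o(1)$. The sets $w$ satisfying \eqref{eq:local} then contribute $(1-o(1))a$ to the average of $\mu(\A(w))$. Finally, $\mu(\U_\A(w))$ is increasing in $w$ and $\mu(\D_\A(w))$ is decreasing in $w$, so Lemma~\ref{lem:HK} gives
\[
ud\ge2^{-|W|}\sum_{w\subseteq W}\mu(\U_\A(w))\,\mu(\D_\A(w))\ge(1-o(1))\Lambda a.\qedhere
\]
\end{proof}

\section{Bounding $\sigma(n,k)$}\label{sec:sum}

In this section we prove the main theorem.

\mainsum*

From now on, $k$ and $\gamma$ are as in this statement and $\Lambda:=\Lambda(\gamma,\gamma)$. We have $\gamma n\to\infty$ and $2\gamma<\log2$. Since $\binom{n}{\floor{n/2}}=\Theta(2^n/\sqrt n)$, Lemma~\ref{lem:Lambda}(i) gives
\begin{equation}\label{eq:scale}
\sqrt{\Lambda k/2^n}=\Theta\big(e^{-\gamma n}(\gamma n)^{-1/4}\big)=o(1).
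\end{equation}

\subsection{Lower Bound on $\sigma(n,k)$}

The Harris--Kleitman inequality is tight for an upset and a downset that depend on disjoint sets of coordinates, and such products are used in~\cite{GHM}. Our antichain is a single layer of a product of this kind, in which each factor is close to a Hamming ball. The balls need a small adjustment so that their sizes can be prescribed. We write $\binom{m}{\le j}:=\sum_{i\le j}\binom mi$.

\begin{lem}\label{lem:ball}
Let $m\to\infty$ and $x\to0$ with $x2^m\to\infty$. Define $s\in(0,1)$ by $mJ(s)=\log(1/x)$, and put $r:=\frac{1-s}{1+s}$. There exist a downset $\E\subseteq\Pw([m])$ with $\mu(\E)=(1+o(1))x$ and an integer $j$ with the following property. For every fixed $C$, uniformly over integers $0\le i\le C/s$, the proportion of members of $\E$ that have size $j-i$ is at least $(1-r)(r^i-o(1))$.
\end{lem}

\begin{proof}
Put $V:=x2^m$. By passing to subsequences, it suffices to consider two cases.

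\medskip\noindent\emph{Case 1: $s\to1$.} Here $r\to0$, so we only need almost all members of $\E$ to have size $j$. Let $j\ge1$ be least such that $\binom mj\ge V$. As $\log V=o(m)$, we have $j=o(m)$. Let $h\le m$ be least such that $\binom hj\ge V$. If $j=1$, then $h\ge V\to\infty$. If $j\ge2$, then
\[
(eh/j)^j\ge V>\binom{m}{j-1}\ge(m/j)^{j/2}.
\]
Either way $h/j\to\infty$. Consequently $\binom{h}{\le j}\sim\binom hj\sim\binom{h-1}{j}$, and so all three are $(1+o(1))V$. Let $\E$ consist of the subsets of $[h]$ of size at most $j$.

\medskip\noindent\emph{Case 2: $s$ is bounded away from $1$.} Let $h_0:=\big\lfloor\sqrt{\log(1/x)}\big\rfloor$ and $m':=m-h_0$, and let $j'$ be least such that $\binom{m'}{\le j'}\ge V/h_0$. Since $V/h_0=o(2^{m'})$ and $\log V=\Omega(m)$, we have $\Omega(m)\le j'\le m'/2$. By the minimality of $j'$, it follows that $\binom{m'}{\le j'}=\Theta(V/h_0)$. Define $h$ by
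\[
h+1=\ceil{V\Big/\binom{m'}{\le j'}},
\]
so that $h<h_0$ and $h\to\infty$. Let $\E$ consist of the subsets of $[m'+h]$ with at most $j'$ elements in $[m']$ and at most one element outside $[m']$. Then $|\E|=(1+o(1))V$. Put $j:=j'+1$.

Let $s':=1-2j'/m'$ and $p:=2^{-m'}\binom{m'}{\le j'}$. We have $\log(1/p)\sim\log(1/x)\to\infty$. The standard estimate for binomial tails, which follows from Stirling's formula, gives $\log(1/p)\sim m'J(s')$. Hence $J(s')\sim J(s)$ and $s'\sim s$. So $r':=j'/(m'-j')$ satisfies $r'=r+o(s)$ and $1-r'\sim1-r$.

For $1\le l\le j'$, the ratio
\[
\binom{m'}{j'-l}\Big/\binom{m'}{j'-l+1}=\frac{j'-l+1}{m'-j'+l}
\]
lies between $r'-O(l/m)$ and $r'$. The upper bound gives $\binom{m'}{j'}\ge(1-r')\binom{m'}{\le j'}$. As $ms^2\ge mJ(s)\to\infty$, the ratio equals $r+o(s)$ for $l\le C/s$. Therefore $\binom{m'}{j'-i}\ge(r^i-o(1))\binom{m'}{j'}$ for $i\le C/s$. At least $h\binom{m'}{j'-i}$ of the $(h+1)\binom{m'}{\le j'}$ members of $\E$ have size $j-i$, and the lemma follows.
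\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:sum}]
Fix $\eps>0$ and let $x:=(1+\eps)\sqrt{\Lambda k/2^n}$. By \eqref{eq:scale}, we have $\log(1/x)\sim\gamma n$. Let $s\le t$ attain the minimum defining $\Lambda$. As $2\gamma<\log2$, we have $s<1$, and so minimality forces
\begin{equation}\label{eq:tight}
\frac{\gamma}{J(s)}+\frac{\gamma}{J(t)}=1.
\end{equation}
Put $y:=\sqrt{\min(\gamma n,\log k)}$, and define
\[
n_2:=\max\left(\floor{\frac{\gamma n}{J(t)}},\ \ceil{\log_2(1/x)+y}\right)\qquad\text{and}\qquad n_1:=n-n_2.
\]
By \eqref{eq:tight} and the bound $x^22^n\ge k$, we have $n_2\le n/2$ for large $n$. Hence $x2^{n_1}\ge x2^{n_2}\ge2^y\to\infty$. As $J(t)\le\log2$, we also have $n_2\sim\gamma n/J(t)$, and so $n_1\sim\gamma n/J(s)$.

Partition $[n]$ into sets $N_1$ and $N_2$ of sizes $n_1$ and $n_2$. For $l=1,2$, apply Lemma~\ref{lem:ball} on $N_l$ to obtain $\E_l$, $j_l$, $s_l$ and $r_l$. Our choice of $n_1$ and $n_2$ ensures that $s_1\sim s$ and $s_2\sim t$. Define
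\[
\A:=\big\{(N_1\setminus E_1)\cup E_2: E_1\in\E_1,\ E_2\in\E_2,\ j_1-|E_1|=j_2-|E_2|\big\}.
\]
Every member of $\A$ has size $n_1-j_1+j_2$, so $\A$ is an antichain. Since $\E_1$ and $\E_2$ are downsets, $\mu(\U_\A)\le\mu(\E_1)$ and $\mu(\D_\A)\le\mu(\E_2)$.

For fixed $C$, Lemma~\ref{lem:ball} gives
\[
\frac{\mu(\A)}{\mu(\E_1)\mu(\E_2)}\ge(1-r_1)(1-r_2)\sum_{0\le i\le C/t}\big((r_1r_2)^i-o(1)\big)\ge\big(1-e^{-C}-o(1)\big)\frac{(1-r_1)(1-r_2)}{1-r_1r_2},
\]
where we used $r_2\le e^{-2s_2}$ and $1-r_1r_2=O(t)$. The last fraction equals $2s_1s_2/(s_1+s_2)\sim1/\Lambda$. Taking $C$ large in terms of $\eps$, we conclude that $|\A|\ge k$ for large $n$.

Choose $k-1$ members of $\A$ and make each of them a family on its own. Let $\F_k$ consist of all sets comparable to none of them. It is non-empty, as it contains the other members of $\A$. The resulting system is cross-Sperner, and
\[
|\F_k|\ge2^n-|\U_\A|-|\D_\A|\ge2^n-(2+o(1))x2^n.
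\]
As $\eps$ was arbitrary, this proves the lower bound.
\end{proof}

The simplest instance of the construction already improves on \eqref{eq:BKMW} for all large fixed $k$.

\begin{example}\label{ex:stars}
Let $n$ be even, let $|N_1|=|N_2|=n/2$, and suppose that $h:=\lceil\sqrt k\,\rceil\le n/2$. Let $\E_l$ consist of the empty set and $h$ singletons from $N_l$, and let $j_1=j_2=1$. Then $\A$ consists of $N_1$ together with $h^2$ sets obtained from it by exchanging one element. Both $\U_\A$ and $\D_\A$ have size at most $(h+1)2^{n/2}$, so
\[
\sigma(n,k)\ge2^n-(2\sqrt k+4)\sqrt{2^n}.
\]
\end{example}

\subsection{Upper Bound on $\sigma(n,k)$}

We first reduce the problem to antichains.

\begin{lem}\label{lem:reduce}
Let $(\F_1,\ldots,\F_k)$ be cross-Sperner with $\sum_i\mu(\F_i)=1-o(1)$. Then there is an antichain $\A$ of size $k-1$ such that
\[
1-\sum_{i=1}^k\mu(\F_i)\ge(1-o(1))\big(\mu(\U_\A)+\mu(\D_\A)\big).
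\]
\end{lem}

\begin{proof}
Let $\F_k$ be the largest family. If we split the families into two groups, with total measures $x$ and $y$, then \eqref{eq:seymour} gives $x+y+2\sqrt{xy}\le1$. Hence $xy=o(1)$. If $\mu(\F_k)\le1/2$, then adding families one at a time produces a group with $1/4\le x\le3/4$, which is a contradiction. So $\mu(\F_k)>1/2$, and therefore $\mu(\F_k)=1-o(1)$.

Let $\G:=\F_1\cup\cdots\cup\F_{k-1}$. Both $\U_\G$ and $\D_\G$ are disjoint from $\F_k$, so their measures $u'$ and $d'$ are $o(1)$. As $\G\subseteq\U_\G\cap\D_\G$, Lemma~\ref{lem:HK} gives
\[
1-\sum_{i=1}^k\mu(\F_i)\ge\mu(\U_\G\cup\D_\G)-\mu(\G)\ge u'+d'-2u'd'=(1-o(1))(u'+d').
\]
Now form $\A$ by taking one set from each of $\F_1,\ldots,\F_{k-1}$.
\end{proof}

\begin{remark}\label{rem:range}
The antichain in Lemma~\ref{lem:reduce} has $\mu(\D_\A)=o(1)$, so $\mu(\A)=o(n^{-1/2})$ by Lemma~\ref{lem:edges}. Thus $\sigma(n,k)=(1-o(1))2^n$ is only possible when $k=o\big(\binom{n}{\floor{n/2}}\big)$.
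\end{remark}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:sum}]
By the lower bound and \eqref{eq:scale}, Lemma~\ref{lem:reduce} applies to an extremal system. Let $\A$ be the resulting antichain, and write $a:=\mu(\A)$, $u:=\mu(\U_\A)=e^{-\alpha n}$ and $d:=\mu(\D_\A)=e^{-\beta n}$. We must show that $u+d\ge(2-o(1))\sqrt{\Lambda a}$.

We may assume that $u+d\le2\sqrt{\Lambda a}$. Then \eqref{eq:scale} shows that $\alpha n$ and $\beta n$ are both at least $\gamma n-O(1)$. In particular $\delta:=(\alpha+\beta)n\to\infty$. Theorem~\ref{thm:HK} and Lemma~\ref{lem:Lambda}(i) give
\[
e^{-\delta}=ud\ge(1-o(1))\Lambda(\alpha,\beta)\,a=\Omega\big(e^{-2\gamma n}\delta^{-1/2}\big),
\]
and so $\delta\le(2+o(1))\gamma n$. It follows that $\alpha\sim\gamma$ and $\beta\sim\gamma$. Applying Lemma~\ref{lem:Lambda}(ii) to a pair attaining $\Lambda(\alpha,\beta)$, we get $\Lambda(\alpha,\beta)\ge(1-o(1))\Lambda$. Hence
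\[
u+d\ge2\sqrt{ud}\ge(2-o(1))\sqrt{\Lambda a}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ends}]
The condition $k=2^{o(n)}$ says that $2\gamma\to\log2$. If it holds, then taking $s=t$ with $J(s)=2\gamma$ shows that $\Lambda\to1$. Conversely, if $\Lambda\to1$, then the optimal $s$ and $t$ tend to $1$, and $2\gamma\to\log2$ by \eqref{eq:tight}. This proves (i).

For (ii) we have $\gamma\to0$. By \eqref{eq:J}, every admissible pair satisfies
\begin{equation}\label{eq:small}
\left(\frac1s+\frac1t\right)^2\ge\frac1{s^2}+\frac1{t^2}\ge\frac{1}{2\gamma}.
\end{equation}
On the other hand, the pair with $t=1$ and $J(s)=\gamma$ is admissible and has $s\sim\sqrt{2\gamma}$. Thus $\Lambda\sim\frac12(2\gamma)^{-1/2}=\frac12\sqrt{n/\log(1/\kappa)}$. It remains to substitute $k\sim\kappa2^n\sqrt{2/(\pi n)}$ into Theorem~\ref{thm:sum}.
\end{proof}

\section{Closing remarks}\label{sec:conc}

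The shape of the optimal construction changes with $k$. The function $z\mapsto1/J(1/z)$ is strictly concave near $z=1$. So when $(\log k)/n$ is small, the minimum defining $\Lambda(\gamma,\gamma)$ has $s=t$, and the two parts of the ground set play the same role. When $k=2^{n-o(n)}$, both inequalities in \eqref{eq:small} are asymptotically tight at the minimum. This forces $s/t\to0$, and one Hamming ball then occupies almost the whole ground set.

Theorem~\ref{thm:sum} leaves two cases open. The first is that of fixed $k$. For even $n\ge2k$, Example~\ref{ex:stars} and \eqref{eq:BKMW} determine $(2^n-\sigma(n,k))/\sqrt{2^n}$ up to an additive constant that does not depend on $k$, but we do not know its limit as $n\to\infty$.

The second is the case in which $k$ is a constant proportion $\kappa$ of $\binom{n}{\floor{n/2}}$. Here one can take the sets of size about $(n-z\sqrt n)/2$ that lie in an upset of measure about $\kappa e^{z^2/2}$ depending on boundedly many coordinates. We expect that the best choice of $z$ cannot be improved upon. Let $\Phi$ denote the standard normal distribution function.

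\begin{conj}
Fix $0<\kappa<1$ and let $k=(\kappa+o(1))\binom{n}{\floor{n/2}}$. Then
\[
1-\frac{\sigma(n,k)}{2^n}\longrightarrow\min\left\{\Phi(-z)+\kappa e^{z^2/2}\Phi(z): 0\le z\le\sqrt{2\log(1/\kappa)}\right\}.
\]
\end{conj}

\begin{thebibliography}{99}

\bibitem{BKMW} N.~Behague, A.~Kuperus, N.~Morrison, and A.~Wright. Improved bounds for cross-Sperner systems. \emph{Electron. J. Combin.}, 31(2):P2.4, 2024.

\bibitem{BNST} J.~B\"ottcher, P.~Noohi, J.~Skokan, and J.~Talbot. Pairwise incomparable and uncomplemented families. arXiv:2611.37859, 2026.

\bibitem{CT} T.~M. Cover and J.~A. Thomas. \emph{Elements of Information Theory}. Wiley, second edition, 2006.

\bibitem{GLPPS} D.~Gerbner, N.~Lemons, C.~Palmer, B.~Patk\'os, and V.~Sz\'ecsi. Cross-Sperner families. \emph{Studia Sci. Math. Hungar.}, 49(1):44--51, 2012.

\bibitem{GHM} A.~Gowty, D.~Horsley, and A.~Mammoliti. Minimising the total number of subsets and supersets. arXiv:2212.13112, 2022.

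\bibitem{GRST} N.~Gozlan, C.~Roberto, P.-M. Samson, and P.~Tetali. Transport proofs of some discrete variants of the Pr\'ekopa--Leindler inequality. arXiv:1905.04038, 2019.

\bibitem{Harris} T.~E. Harris. A lower bound for the critical probability in a certain percolation process. \emph{Proc. Cambridge Philos. Soc.}, 56:13--20, 1960.

\bibitem{Kleitman} D.~J. Kleitman. Families of non-disjoint subsets. \emph{J. Combin. Theory}, 1:153--155, 1966.

\bibitem{Montanari} A.~Montanari. Estimating random variables from random sparse observations. \emph{European Trans. Telecommun.}, 19:385--403, 2008.

\bibitem{RT} P.~Raghavendra and N.~Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. In \emph{Proceedings of SODA 2012}, pages 373--387, 2012.

\bibitem{Seymour} P.~D. Seymour. On incomparable collections of sets. \emph{Mathematika}, 20:208--209, 1973.

\bibitem{Sperner} E.~Sperner. Ein Satz \"uber Untermengen einer endlichen Menge. \emph{Math. Z.}, 27:544--548, 1928.

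\end{thebibliography}

\end{document}
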